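\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\fuse}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bc}{\mathsf{BC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}

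\begin{document}

\title[Fusion and rigidity via an invertible current]
{Fusion rules and rigidity for admissible affine $\slt$ and $\Nt=2$
weight modules via an invertible current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the categories of weight modules over the simple
affine $\slt$ and $\Nt=2$ superconformal vertex operator superalgebras at
fractional admissible levels are rigid, and that fusion products of simple
projective modules decompose as Creutzig, Ridout and their collaborators
predicted, non-semisimple cases included. These results were first proved by
Nakano, Orosz Hunziker, Ros Camacho and Wood and, independently, by Creutzig,
McRae and Yang and by Creutzig. Our only calculation with vertex operators is
a leading coefficient argument, based on the invertibility of the current
$e(x)$ in Adamovi\'c's free field realisation. It implies that fusion is
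exact. Rigidity then follows by descent, and the fusion rules by inverting a
power series.
\end{abstract}

\maketitle

\section{Introduction}

For a strongly rational vertex operator algebra the fusion product is governed
by two theorems of Huang: the module category is rigid \cite{HuaRig}, and the
fusion multiplicities are given by the Verlinde formula \cite{HuaVer}. The
simple affine $\slt$ algebras at fractional admissible levels have long been
the test case for how much of this survives without rationality.

Kac and Wakimoto \cite{KW} found that the characters of the highest weight
modules at these levels have modular properties, but the resulting Verlinde
formula returns negative multiplicities \cite{KoSo}. Ridout \cite{Rid} traced
the problem to the identification of characters with their meromorphic
continuations. Creutzig and Ridout \cite{CR1,CR2} then passed to the larger,
non-semisimple category of weight modules and predicted its fusion rules from a
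continuous version of the Verlinde formula. The predictions were refined in
\cite{osp} and carried over to the $\Nt=2$ minimal models in \cite{CLRW}. They
presuppose that fusion is exact, and the category was expected to be rigid.

Once the abelian structure \cite{ACK} and the monoidal structure \cite{Cten} of
the category were available, these expectations were confirmed in two ways.
Nakano, Orosz Hunziker, Ros Camacho and Wood \cite{NORW} bound the fusion rules
from above with Zhu bimodules and from below with integrals of screening
currents, and they prove rigidity by showing that a fourfold integral does not
vanish. Creutzig, McRae and Yang \cite{CMY} regard Adamovi\'c's free field
algebra $A$ \cite{Ada} as a commutative algebra in the category of weight
modules. Starting from an explicitly computed fusion rule, they show that all
simple $A$-modules are local and determine the induction of every simple
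module. They then apply a rigidity criterion of Creutzig, McRae, Shimizu and
Yadav \cite{CMSY}, which rests on an embedding into a Drinfeld centre. Creutzig
\cite{Cver} deduced the fusion rules from their results.

More recently, McRae \cite{McR} presented an extension of a theorem of Etingof
and Penneys \cite{EP} which derives rigidity from a growth bound on morphism
spaces, and he established that bound for $C_1$-cofinite modules. This is far
more general than the rigidity statement considered here, but it does not
determine fusion products. The equivalence with a category built from quantum
$\mathfrak{sl}(2|1)$, due to Creutzig and Lentner \cite{CL}, takes both
rigidity and the fusion rules as input.

The aim of this paper is to obtain rigidity and the fusion rules together from
one short argument. We work with the algebra $A$, as in \cite{CMY}, and proceed
in four steps.
\begin{enumerate}
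\item The current $e(x)$ is invertible in $A$. A leading coefficient argument
  therefore shows that every simple $A$-module is local.
\item Consequently the product of a simple projective module with any module is
  filtered by standard modules and, by symmetry, also by their conjugates. Such
  a module is projective, and so fusion is exact.
\item Exactness allows duals to descend from $A$-modules.
\item Exactness also makes induction additive on Grothendieck groups. The
  resolution of the vacuum module by standard modules then determines the
  fusion rules.
\end{enumerate}
The results we take as known are the structure of the simple and projective
modules, the existence of the monoidal structure, and the free field and coset
realisations with their standard representation theory, which includes that of
the rational Virasoro minimal models. They are collected in Propositions
\ref{prop:abelian}, \ref{prop:monoidal}, \ref{prop:ffr}, \ref{prop:ext} and
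\ref{prop:coset}. We assume no fusion rule and no rigidity statement for affine
$\slt$ or $\Nt=2$ modules. Nor do we need Zhu bimodules, screening operators,
correlation functions, Drinfeld centres or growth estimates.

Several ideas are borrowed. The use of a free field algebra whose simple
modules are all local goes back to \cite{CLR,CMSY}, and the conclusion of step
(1) is a theorem of \cite{CMY}. Lemma \ref{lem:dichotomy} is modelled on
Fernando's dichotomy for root vectors \cite{Fer}, and Lemma \ref{lem:tilting}
uses the familiar orthogonality of standard and costandard modules \cite{Rin}.
Step (3) combines an induction on length, as in \cite{CMSY}, with faithfully
flat descent of dualisability, an abstract form of which appears in the theory
of Hopf monads \cite{BLV}. Step (4) is a version of the resolution method of
\cite{CR2,Cver}, and the passage to $\Nt=2$ follows the lines of
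\cite{CLRW,CMY,NORW}. To our knowledge, what is new is the direct proof of
locality and the observation that locality implies exactness before anything is
known about duals or fusion rules.

In Section \ref{sec:setup} we set up the affine algebra and its free field
realisation and state the result for $\slt$, Theorem \ref{thm:main}. Section
\ref{sec:coset} reduces the $\Nt=2$ case to the affine one. Steps (1) to (4)
occupy Sections \ref{sec:local} to \ref{sec:fusion}, and the last of these ends
with the result for $\Nt=2$, Theorem \ref{thm:n2}.

\section{Vertex algebras and their weight modules}
\label{sec:setup}

Fix coprime integers $u,v\ge2$ and put
\[
  t=\frac uv,\qquad k=t-2,\qquad \lambda_{r,s}=r-1-ts\quad(r,s\in\ZZ).
\]
The symbol $\equiv$ denotes congruence modulo $2\ZZ$, so that
$\lambda_{u-r,v-s}\equiv-\lambda_{r,s}$. Unless stated otherwise, the labels of
modules range over $1\le r\le u-1$, $1\le s\le v-1$, $\ell\in\ZZ$ and
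$\mu\in\RR/2\ZZ$. We suppress associators and unitors.

\subsection{The affine vertex operator algebra}

Let $V$ be the simple affine $\slt$ vertex operator algebra at level $k$. Its
generating modes $e_n,h_n,f_n$ are normalised by $[h_m,e_n]=2e_{m+n}$ and
$[e_m,f_n]=h_{m+n}+mk\delta_{m+n,0}$. A \emph{weight module} is a finitely
generated $V$-module graded by real eigenvalues of $h_0$ and generalised
eigenvalues of $L_0$, with finite-dimensional homogeneous spaces and with
conformal weights bounded below on each $h_0$-eigenspace. The category $\cC$ of
weight modules is closed under three operations:
\begin{itemize}
\item the contragredient $M\mapsto M'$;
\item spectral flow $M\mapsto\sigma^\ell M$, where $e_n,h_n,f_n$ act as
  $e_{n+\ell}$, $h_n+\ell k\delta_{n,0}$, $f_{n-\ell}$;
\item conjugation $M\mapsto\gamma M$, the twist by the involution
  $e\leftrightarrow f$, $h\mapsto-h$ of $V$.
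\end{itemize}

Let $D^+_{r,s}$ be the simple highest weight module of highest weight
$\lambda_{r,s}$. Next take the $\slt$-module with a one-dimensional weight space
for each weight in $\mu$, on which $e$ is injective and $\frac12h^2+ef+fe$ acts
as $\frac12((r-ts)^2-1)$. Induce it to level $k$ and divide by the largest
submodule meeting the top space trivially. The result is denoted by
$E_{\mu;r,s}=E_{\mu;u-r,v-s}$. We call the modules $\sigma^\ell E_{\mu;r,s}$
\emph{standard} and their conjugates \emph{costandard}, and we set
$E_{\mu;r,0}=E_{\mu;r,v}=0$.

\begin{prop}[Adamovi\'c, Milas \cite{AM}; Adamovi\'c \cite{Ada}; Kawasetsu,
Ridout \cite{KR}; Arakawa, Creutzig, Kawasetsu \cite{ACK}]
\label{prop:abelian}
The category $\cC$ is abelian with enough projectives, and its objects have
finite length.
\begin{enumerate}
\item The module $\sigma^\ell E_{\mu;r,s}$ is simple if and only if
  $\mu\not\equiv\pm\lambda_{r,s}$. It is then called \emph{typical}. Typical
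  modules are projective and injective, their conjugates are typical, and the
  only isomorphisms among them come from $(r,s)\mapsto(u-r,v-s)$.
\item The remaining simple modules, called \emph{atypical}, are the pairwise
  non-isomorphic modules $\sigma^\ell D^+_{r,s}$. Among them is
  $V\cong\sigma^{-1}D^+_{u-1,v-1}$.
\item Define a permutation $\tau$ of the atypical modules by
  \begin{equation}\label{eq:tau}
    \tau(\sigma^\ell D^+_{r,s})=
    \begin{cases}
      \sigma^{\ell+1}D^+_{r,s+1}&\text{if } s\le v-2,\\
      \sigma^{\ell+2}D^+_{u-r,1}&\text{if } s=v-1.
    \end{cases}
  \end{equation}
  The reducible standard modules are the modules
  $\Delta(L)=\sigma^\ell E_{\lambda_{r,s};r,s}$, one for each atypical
  $L=\sigma^\ell D^+_{r,s}$. The reducible costandard modules $\nabla(L)$ are
  also indexed by the atypical $L$. Writing $P(L)=\sigma^\ell P_{r,s}$ for the
  projective cover of $L$, there are non-split exact sequences
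  \begin{gather}
    0\to\tau^{-1}L\to\Delta(L)\to L\to0,\qquad
    0\to L\to\nabla(L)\to\tau^{-1}L\to0,\label{eq:std}\\
    0\to\Delta(\tau L)\to P(L)\to\Delta(L)\to0.\label{eq:proj}
  \end{gather}
\end{enumerate}
\end{prop}

In the notation of \cite{CMY,NORW}, $\Delta(D^+_{r,s})=E^-_{u-r,v-s}$ and
$\nabla(D^+_{r,s})=E^+_{r,s}$. Since $\tau$ increases $\ell$, it has no finite
orbits.

\subsection{Fusion products}

\begin{prop}[Creutzig \cite{Cten}; Allen, Lentner, Schweigert, Wood \cite{ALSW}]
\label{prop:monoidal}
The fusion product $\fuse$ of \cite{HLZ} makes $\cC$ a braided monoidal
category with unit $V\cong V'$, in which $\Hom(X\fuse Y,Z)$ is the space of
logarithmic intertwining operators of type $\binom{Z}{X\ Y}$. The twist
$\exp(2\pi\mathrm{i}L_0)$ is compatible with contragredients, and there are
natural isomorphisms
\begin{equation}\label{eq:gv}
  \Hom(X\fuse Y,Z')\cong\Hom(X,(Y\fuse Z)').
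\end{equation}
\end{prop}

Thus $-\fuse M$ has the right adjoint $Y\mapsto[M,Y]=(M\fuse Y')'$. In
particular $\fuse$ is right exact and $[M,V]\cong M'$. Also
$\gamma(X\fuse Y)\cong\gamma X\fuse\gamma Y$, because an intertwining operator
remains one when all three modules are twisted by the same automorphism.

Let $N^{(a)\,d}_{b,c}$ be $1$ if $|b-c|<d<\min\{b+c,\,2a-b-c\}$ and $b+c+d$ is
odd, and $0$ otherwise. The following theorem is proved in Sections
\ref{sec:local} to \ref{sec:fusion}.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The category $\cC$ is rigid, with duals given by contragredients. It is
  therefore a ribbon category.
\item If $E_{\mu;r,s}$ and $E_{\mu';r',s'}$ are typical, then
  \begin{equation}\label{eq:fusion}
    \sigma^\ell E_{\mu;r,s}\fuse\sigma^{\ell'}E_{\mu';r',s'}\cong
    \bigoplus_{r''=1}^{u-1}\bigoplus_{s''=1}^{v-1}
    N^{(u)\,r''}_{r,r'}N^{(v)\,s''}_{s,s'}\,
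    \sigma^{\ell+\ell'}T_{\mu+\mu';r'',s''},
  \end{equation}
  where $T_{\nu;r,s}=T_{\nu;u-r,v-s}$ is the unique projective module with the
  same composition factors as
  \begin{equation}\label{eq:four}
    \sigma^{-1}E_{\nu+t;r,s}\oplus E_{\nu;r,s-1}\oplus E_{\nu;r,s+1}
    \oplus\sigma E_{\nu-t;r,s}.
  \end{equation}
\item If every non-zero summand of \eqref{eq:four} is simple, then
  $T_{\nu;r,s}$ is the module \eqref{eq:four}. Otherwise, after replacing
  $(r,s)$ by $(u-r,v-s)$ if necessary, one of the following cases applies:
  \begin{equation}\label{eq:cases}
    T_{\nu;r,s}\cong
    \begin{cases}
      \sigma^{-1}P_{u-r,v-1}\oplus E_{\nu;r,2}
        &\text{if } \nu\equiv\lambda_{r,0},\ s=1,\\
      P_{r,s-1}\oplus\sigma^{-1}E_{\nu+t;r,s}\oplus E_{\nu;r,s+1}
        &\text{if } \nu\equiv\lambda_{r,s-1},\ s\ge2,\\
      \sigma^{-1}P_{r,s}\oplus\sigma E_{\nu-t;r,s}\oplus E_{\nu;r,s-1}
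        &\text{if } \nu\equiv\lambda_{r,s+1},\ s\le v-2.
    \end{cases}
  \end{equation}
\end{enumerate}
\end{theorem}

This contains all the formulae conjectured in \cite{CR2,osp} and listed in
\cite[Sec.~2]{NORW}. The semisimple formula there is obtained by inserting
\eqref{eq:four} into \eqref{eq:fusion} and using the associativity relation
\[
  N^{(v)\,s''-1}_{s,s'}+N^{(v)\,s''+1}_{s,s'}
  =N^{(v)\,s''}_{s,s'-1}+N^{(v)\,s''}_{s,s'+1}.
\]
The five non-semisimple formulae describe
$E_{\mu;1,1}\fuse E_{\mu';r,s}\cong T_{\mu+\mu';r,s}$. They are the three lines
of \eqref{eq:cases} and the images of the last two under
$(r,s)\mapsto(u-r,v-s)$.

\subsection{The free field realisation}

Let $\mathsf M$ be the simple Virasoro vertex operator algebra of central
charge $1-6(u-v)^2/(uv)$, with simple modules
$\mathsf S_{r,s}=\mathsf S_{u-r,v-s}$. Let $\mathsf L$ be the half-lattice
vertex algebra. It is the extension by the lattice $\ZZ c$ of the rank two
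Heisenberg algebra on generators $c,d$ with
$\langle c,c\rangle=\langle d,d\rangle=0$ and $\langle c,d\rangle=2$, and we
write $\mathsf e^{nc}$, $n\in\ZZ$, for its lattice vectors. For $j\in\ZZ$ and
$w\in\RR/2\ZZ$, let $\mathbb F_{j,w}$ be the simple $\mathsf L$-module on which
$c_0=j$ and the eigenvalues of $\frac k2c_0+d_0$ form the coset $w$. Put
$A=\mathsf M\otimes\mathsf L$.

\begin{prop}[Adamovi\'c \cite{Ada}]\label{prop:ffr}
There is a conformal embedding $V\subset A$ with $e=\mathsf e^{c}$ and
$h=\frac k2c+d$, for a conformal structure in which $\mathsf e^{nc}$ has weight
$n$. As $V$-modules,
\begin{equation}\label{eq:restrict}
  \mathsf S_{r,s}\otimes\mathbb F_{\ell-1,\,\mu+\ell t}
  \cong\sigma^\ell E_{\mu;r,s}.
\end{equation}
In particular $A\cong\Delta(\tau V)$, so that $A/V$ is simple.
\end{prop}

The next statement combines the general theory of extensions \cite{HKL,CKM}
with the representation theory of the rational algebra $\mathsf M$
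\cite{Wang,HuaRig} and of $\mathsf L$ \cite{BDT}. For the algebra at hand it is
spelled out in \cite[Sec.~3]{CMY}, and we use nothing else from that paper. We
write $\mathcal R$ for the braiding of $\cC$.

\begin{prop}\label{prop:ext}
The extension $A$ is a commutative algebra in $\cC$. Its left modules
$(U,\rho_U\colon A\fuse U\to U)$ in $\cC$ form an abelian monoidal category
$\cC_A$ with right exact tensor product $\otimes_A$, and the forgetful functor
to $\cC$ is exact. The \emph{local} modules, namely those with
$\rho_U\mathcal R_{U,A}\mathcal R_{A,U}=\rho_U$, form a rigid full monoidal
subcategory. Its simple objects are the $\mathsf S_{r,s}\otimes\mathbb F_{j,w}$,
and
\begin{equation}\label{eq:Afusion}
  (\mathsf S_{r,s}\otimes\mathbb F_{j,w})\otimes_A
  (\mathsf S_{r',s'}\otimes\mathbb F_{j',w'})\cong
  \bigoplus_{r'',s''}N^{(u)\,r''}_{r,r'}N^{(v)\,s''}_{s,s'}\,
  \mathsf S_{r'',s''}\otimes\mathbb F_{j+j',w+w'}.
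\end{equation}
\end{prop}

Here $U_1\otimes_AU_2$ is the usual quotient of $U_1\fuse U_2$, where the
braiding is used to make $U_1$ a right module. Write $\Ind X=A\fuse X$ for the
free $A$-module on $X\in\cC$. We need two formal properties of these
constructions (compare \cite[Lem.~2.8]{CLR}). First, $U\fuse X$ is an
$A$-module through its first factor. Since $-\fuse X$ is right exact, there are
natural isomorphisms of $A$-modules
\begin{equation}\label{eq:right}
  U_1\otimes_A(U_2\fuse X)\cong(U_1\otimes_AU_2)\fuse X,
  \qquad\text{in particular}\qquad U\otimes_A\Ind X\cong U\fuse X.
\end{equation}
Second, $\mathcal R_{X,A}$ identifies the free right module $X\fuse A$ with
$\Ind X$. Hence the unit $X\to\Ind X$ induces an isomorphism in $\cC$, natural
in $U\in\cC_A$,
\begin{equation}\label{eq:left}
  \pi_{X,U}\colon X\fuse U\longrightarrow(\Ind X)\otimes_AU.
\end{equation}

\section{Reduction of the \texorpdfstring{$\Nt=2$}{N=2} case via the coset
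construction}
\label{sec:coset}

In this section we show that duals and fusion products pass from $\cC$ to the
$\Nt=2$ minimal model. Let $\mathsf N$ be the simple $\Nt=2$ superconformal
vertex operator superalgebra of central charge $3-6/t$. Let $\cD$ be its
category of finitely generated $\ZZ_2$-graded weight modules with real
$J_0$-eigenvalues and even morphisms, and let $\Pi$ denote parity reversal. We
write $\cL_{q;r,s}$ for the simple highest weight module with $J_0$-weight $q$
and conformal weight $((r-ts)^2-1-t^2q^2)/(4t)$.

Let $\bc$ be the fermionic ghost system and $Q$ its ghost number current. Then
$\mathsf N$ is the commutant in $B=V\otimes\bc$ of the Heisenberg algebra
$\mathsf H$ generated by $h+2Q$ \cite{KS,CLRW}. Writing $\cF_p$, $p\in\RR$, for
the Fock spaces of $\mathsf H$, define $\mathsf N$-modules $C_p(M)$ for
$M\in\cC$ by
\[
  M\otimes\bc\cong\bigoplus_p\cF_p\otimes C_p(M).
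\]
In particular $C_0(V)=\mathsf N$.

\begin{prop}\label{prop:coset}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Cten,McDel,CKM,DLim})} The category $\cD$ is braided
  monoidal. The weight modules over $\mathsf H\otimes\mathsf N$ form the Deligne
  product $\widehat\cD$ of $\cD$ with the semisimple category of Fock spaces, in
  which $\cF_p\fuse\cF_{p'}\cong\cF_{p+p'}$. The extension $B$ is a commutative
  algebra in the direct limit completion of $\widehat\cD$. Both induction
  $I=B\fuse-$ on $\widehat\cD$ and $-\otimes\bc$ on $\cC$ are monoidal functors
  to $B$-modules.
\item \textup{(\cite{FST,Sato,CKLR,CGNS})} If the $h_0$-weights of $M\in\cC$ lie
  in $p+2\ZZ$, then $M\otimes\bc\cong I(\cF_p\otimes C_p(M))$. Up to parity
  reversal, every indecomposable object of $\cD$ is isomorphic to $C_p(M)$ for
  such a pair $M,p$.
\item \textup{(\cite[Sec.~4]{CLRW})} If $E_{\mu;r,s}$ is typical and
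  $p\equiv\mu+\ell t$, then
  $C_p(\sigma^\ell E_{\mu;r,s})\cong\Pi^\ell\cL_{p/t-\ell;r,s}$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lem:transfer}
If $M_1,M_2\in\cC$ have weights in $p_1+2\ZZ$ and $p_2+2\ZZ$ respectively, then
\[
  C_{p_1}(M_1)\fuse C_{p_2}(M_2)\cong C_{p_1+p_2}(M_1\fuse M_2).
\]
Moreover, if $\cC$ is rigid, then so is $\cD$.
\end{lemma}

\begin{proof}
Say that $X=\cF_p\otimes C$, with $C\in\cD$, has charge $p$. The charge $0$ part
of $B$ is the unit object, so the charge $p$ part of $I(X)$ is $X$. By
Proposition \ref{prop:coset},
\[
  I\bigl(\cF_{p_1+p_2}\otimes(C_{p_1}(M_1)\fuse C_{p_2}(M_2))\bigr)
  \cong(M_1\fuse M_2)\otimes\bc.
\]
Taking the part of charge $p_1+p_2$ gives the first claim.

If $X_1$ and $X_2$ have the same charge, Frobenius reciprocity shows that $I$
induces a bijection
$\Hom(X_1,X_2)=\Hom(X_1,I(X_2))\cong\Hom_B(I(X_1),I(X_2))$. Now let $M$ be
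rigid with weights in $p+2\ZZ$. Its dual is necessarily $[M,V]\cong M'$, whose
weights lie in $-p+2\ZZ$. The objects $X=\cF_p\otimes C_p(M)$ and
$Y=\cF_{-p}\otimes C_{-p}(M')$ thus induce to a dual pair. As $X\fuse Y$,
$Y\fuse X$ and the unit have charge $0$, the evaluation and coevaluation of this
pair come from $\widehat\cD$. They satisfy the zigzag identities there, since
$I$ is injective on the endomorphisms of $X$ and of $Y$. Tensoring $X$ and $Y$
with the invertible objects $\cF_{\mp p}\otimes\mathsf N$ gives a dual pair of
charge $0$, so $C_p(M)$ is rigid in $\cD$. Parity reversal and finite direct
sums preserve rigidity, and the second claim follows from Proposition
\ref{prop:coset}(2).
\end{proof}

\section{Locality via locally nilpotent modes}
\label{sec:local}

This section contains our only calculation with vertex operators. It uses two
properties of $A$, both read off from Proposition \ref{prop:ffr}.
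\begin{itemize}
\item[(A1)] Each $a\in A$ is annihilated by all sufficiently long products of
  modes $e_i$ with $i\ge0$. Indeed, $L_0-\frac12h_0$ vanishes on every
  $\mathsf e^{nc}$, so it grades $A$ by non-negative integers, and $e_i$ lowers
  this degree by $i+1$.
\item[(A2)] The vector $\bar e=\mathsf e^{-c}$ satisfies $e_{-1}\bar e=\vac$ and
  $e_i\bar e=0$ for $i\ge0$, because $\langle c,c\rangle=0$. It generates $A$ as
  a $V$-module: the submodule it generates contains $V$, the containment is
  strict because $\bar e$ has conformal weight $-1$, and $A/V$ is simple.
\end{itemize}
We also recall two consequences of the Jacobi identity for a $V$-module
intertwining operator $\cY$:
\begin{align}
  [e_n,\cY(a,x)]&=\sum_{i\ge0}\binom ni x^{n-i}\,\cY(e_ia,x),\label{eq:comm}\\
  \cY(e_{-1}a,x)&=\sum_{n<0}x^{-n-1}e_n\cY(a,x)
     +\sum_{n\ge0}x^{-n-1}\cY(a,x)e_n.\label{eq:nop}
\end{align}

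\begin{lemma}\label{lem:dichotomy}
Let $S$ be a simple object of $\cC_A$. There is an integer $\ell$ such that
$e_\ell$ is injective on $S$ and every $e_n$ with $n>\ell$ is locally nilpotent
on $S$.
\end{lemma}

\begin{proof}
The action $\rho_S$ corresponds to an intertwining operator $\cY$ of type
$\binom{S}{A\ S}$ which extends the action of $V$. Let $S_n\subset S$ be the
subspace of vectors killed by some power of $e_n$. By \eqref{eq:comm} and (A1),
for each $a\in A$ we have $(\ad e_n)^j\cY(a,x)=0$ for large $j$. So for
$m\in S_n$ and large $p$,
\[
  e_n^{\,p}\,\cY(a,x)m
  =\sum_{j=0}^p\binom pj\bigl((\ad e_n)^j\cY(a,x)\bigr)e_n^{\,p-j}m=0.
\]
Thus all coefficients of $\cY(a,x)$ preserve $S_n$. Taking $a\in V$ shows that
$S_n$ is a $V$-submodule, and taking $a\in A$ then shows that it is an
$A$-submodule. Hence $S_n=0$ or $S_n=S$.

Fix a non-zero $m\in S$ of $h_0$-weight $\lambda$. For all large $n$ we have
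$e_nm=0$, and so $S_n=S$. On the other hand, since $k\notin\ZZ$, there is an
$n\ll0$ with $f_{-n}m=0$ and $\lambda+nk\notin\ZZ$. Then $m$ is a lowest weight
vector of non-integral weight for the $\slt$-triple $e_n$, $h_0+nk$, $f_{-n}$.
No power of $e_n$ kills such a vector, so $S_n=0$ for this $n$. Let $\ell$ be
the largest integer with $S_\ell=0$.
\end{proof}

\begin{theorem}\label{thm:local}
Every simple object $S$ of $\cC_A$ is local.
\end{theorem}

\begin{proof}
Let $\cZ$ be the intertwining operator of type $\binom{S}{A\ S}$ corresponding
to $\rho_S\mathcal R_{S,A}\mathcal R_{A,S}-\rho_S$. We must show that $\cZ=0$.
The double braiding with the unit object is trivial, so $\cZ(a,x)=0$ for
$a\in V$. By the Jacobi identity, the vectors $a$ with $\cZ(a,x)=0$ form a
$V$-submodule of $A$. By (A2) it therefore suffices to show that
$\phi(x)=\cZ(\bar e,x)$ vanishes. Note that $\phi(x)$ commutes with every
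$e_n$, by \eqref{eq:comm} and (A2).

Take $\ell$ from Lemma \ref{lem:dichotomy}. Let $S^{(p)}$ be the subspace of $S$
killed by every product of $p$ modes $e_n$ with $n>\ell$, so that $S^{(0)}=0$.
These modes commute and are locally nilpotent, and all but finitely many of
them kill any given vector. Hence $S=\bigcup_pS^{(p)}$.

We show by induction on $p$ that $\phi(x)$ vanishes on $S^{(p)}$. Let
$m\in S^{(p)}$ with $p\ge1$. For $n>\ell$ we have $e_nm\in S^{(p-1)}$, and so
$e_n\phi(x)m=\phi(x)e_nm=0$. Now \eqref{eq:nop} gives
\begin{equation}\label{eq:key}
  0=\cZ(\vac,x)m=\cZ(e_{-1}\bar e,x)m
   =x^{-\ell-1}\bigl(e_\ell+e_{\ell-1}x+e_{\ell-2}x^2+\cdots\bigr)\phi(x)m.
\end{equation}
Write $\phi(x)m=\sum_{b,j}m_{b,j}\,x^b(\log x)^j$ and suppose that this series
is non-zero. By lower truncation there is a coefficient $m_{b,j}\ne0$ with
$m_{b-i,j}=0$ for all integers $i\ge1$. The coefficient of
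$x^{b-\ell-1}(\log x)^j$ in \eqref{eq:key} then reads $e_\ell m_{b,j}=0$, which
contradicts the injectivity of $e_\ell$.
\end{proof}

\section{Exactness via standard filtrations}
\label{sec:exact}

We next deduce that fusion is exact. A \emph{standard filtration} of a module is
a finite filtration whose successive quotients are standard, and
\emph{costandard filtrations} are defined likewise. By Theorem \ref{thm:local}
and \eqref{eq:restrict}, a composition series in $\cC_A$ is a standard
filtration of the underlying $V$-module.

\begin{lemma}\label{lem:tilting}
A module $M\in\cC$ with both a standard and a costandard filtration is
projective.
\end{lemma}

\begin{proof}
We first check that $\Ext^1(X,Y)=0$ for $X$ standard and $Y$ costandard. This is
clear if either module is typical, so let $X=\Delta(L)$ and $Y=\nabla(K)$. By
\eqref{eq:std} both are indecomposable of length two. They are not isomorphic,
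because an isomorphism would force $L=\tau^{-1}K$ and $\tau^{-1}L=K$, whereas
$\tau$ has no finite orbits. A non-zero map $X\to Y$ therefore identifies the
top $L$ of $X$ with the socle $K$ of $Y$, and so
$\dim\Hom(\Delta(L),\nabla(K))=\delta_{L,K}$. Applying $\Hom(-,Y)$ to
\eqref{eq:proj} gives the exact sequence
\[
  0\to\Hom(\Delta(L),Y)\to\Hom(P(L),Y)\to\Hom(\Delta(\tau L),Y)
   \to\Ext^1(\Delta(L),Y)\to0.
\]
The first three terms have dimensions $\delta_{L,K}$,
$\delta_{L,K}+\delta_{\tau L,K}$ and $\delta_{\tau L,K}$, the second being the
multiplicity of $L$ in $Y$. Hence the fourth term vanishes.

By Proposition \ref{prop:abelian}(1) and the conjugate of \eqref{eq:proj}, every
costandard module is the quotient of a projective module by a submodule which
is zero or costandard. The horseshoe lemma, applied along a costandard
filtration of $M$, gives an exact sequence $0\to W\to P\to M\to0$ in which $P$
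is projective and $W$ has a costandard filtration. Since $M$ also has a
standard filtration, $\Ext^1(M,W)=0$ and the sequence splits.
\end{proof}

\begin{theorem}\label{thm:exact}
If $P\in\cC$ is projective, then $P\fuse M$ is projective for every $M\in\cC$.
The fusion product is exact in each argument.
\end{theorem}

\begin{proof}
Let $E$ be typical. By \eqref{eq:restrict} it is an $A$-module. Hence so is
$E\fuse M$, which therefore has a standard filtration. As $\gamma E$ is also
typical, the same holds for $\gamma(E\fuse M)\cong\gamma E\fuse\gamma M$, and so
$E\fuse M$ has a costandard filtration. By Lemma \ref{lem:tilting},
$E\fuse M$ is projective for every $M$.

The map $E'\fuse E\to V$ adjoint to $E'\cong[E,V]$ is non-zero, and thus
surjective since $V$ is simple. By right exactness $E'\fuse E\fuse P$ surjects
onto $P$, so it has $P$ as a direct summand. Hence $P\fuse M$ is a direct
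summand of the projective module $E\fuse(E'\fuse P\fuse M)$.

It follows that $(M\fuse P)'$ is injective. By \eqref{eq:gv} the functor
$\Hom(-\fuse M,P')$ is then exact for every projective $P$. The modules $P'$ are
injective and every object of $\cC$ embeds in one of them, so $-\fuse M$ is
exact. The braiding gives exactness in the other argument.
\end{proof}

\section{Internal homs and rigidity}
\label{sec:rigid}

We now prove Theorem \ref{thm:main}(1), starting from a standard description of
duals. Let $M$ be an object of a monoidal category with unit $\mathbb I$, and
suppose that $-\otimes M$ has a right adjoint $[M,-]$ with counit
$\ev_Y\colon[M,Y]\otimes M\to Y$. Let
\[
  \alpha_{Z,Y}\colon Z\otimes[M,Y]\longrightarrow[M,Z\otimes Y]
\]
be the morphism adjoint to $\id_Z\otimes\ev_Y$. It is natural in $Z$ and $Y$.

\begin{lemma}\label{lem:alpha}\leavevmode
\begin{enumerate}
\item $\alpha_{Z\otimes W,Y}=\alpha_{Z,W\otimes Y}\circ(\id_Z\otimes\alpha_{W,Y})$.
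\item If $Z$ has a left dual $Z^*$, then $\alpha_{Z,Y}$ is invertible.
\item If $\alpha_{M,\mathbb I}$ is invertible, then $[M,\mathbb I]$ is a left
  dual of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) are adjoint to $\id_Z\otimes\id_W\otimes\ev_Y$. Applying
$\Hom(K,-)$ to $\alpha_{Z,Y}$ gives the map
\begin{equation}\label{eq:yoneda}
  \Hom(K,Z\otimes[M,Y])\to\Hom(K\otimes M,Z\otimes Y),\qquad
  g\mapsto(\id_Z\otimes\ev_Y)(g\otimes\id_M).
\end{equation}
In case (2), moving $Z$ to the source turns this map into the adjunction
bijection $\Hom(Z^*\otimes K,[M,Y])\to\Hom(Z^*\otimes K\otimes M,Y)$, and
Yoneda's lemma applies. In case (3), take $K=Y=\mathbb I$ and $Z=M$ in
\eqref{eq:yoneda} to obtain $i\colon\mathbb I\to M\otimes[M,\mathbb I]$ with
$(\id\otimes\ev_{\mathbb I})(i\otimes\id)=\id_M$. The other zigzag
$\zeta=(\ev_{\mathbb I}\otimes\id)(\id\otimes i)$ then satisfies
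$\ev_{\mathbb I}(\zeta\otimes\id_M)=\ev_{\mathbb I}$, so $\zeta=\id$ by
adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $M\in\cC$. We first work in $\cC_A$, where
$-\otimes_A\Ind M\cong-\fuse M$ by \eqref{eq:right}. For $U\in\cC_A$ the object
$[M,U]$ is an $A$-module through
\[
  A\fuse[M,U]\xrightarrow{\ \alpha_{A,U}\ }[M,A\fuse U]
  \xrightarrow{\ [M,\rho_U]\ }[M,U].
\]
Let $K\in\cC_A$, and let $g\colon K\to[M,U]$ be a morphism in $\cC$ with adjoint
$\tilde g\colon K\fuse M\to U$. Then $g\rho_K$ and $\rho_{[M,U]}(\id_A\fuse g)$
are adjoint to $\tilde g(\rho_K\fuse\id_M)$ and $\rho_U(\id_A\fuse\tilde g)$. So
$g$ is $A$-linear if and only if $\tilde g$ is. Hence $[M,-]$ is also right
adjoint to $-\otimes_A\Ind M$ on $\cC_A$, with the same counit. Let
\[
  \beta_U\colon U\otimes_A[M,A]\longrightarrow[M,U\otimes_AA]\cong[M,U]
\]
be the morphism $\alpha_{U,A}$ formed in $\cC_A$. If $U$ is simple, then it is
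local by Theorem \ref{thm:local} and so rigid by Proposition \ref{prop:ext}. In
this case $\beta_U$ is invertible by Lemma \ref{lem:alpha}(2). The source of
$\beta_U$ is right exact in $U$ and its target is left exact in $U$. The snake
lemma and induction on length therefore show that $\beta_U$ is invertible for
every $U\in\cC_A$.

We now return to $\cC$. For $Z\in\cC$ the isomorphisms \eqref{eq:left} satisfy
\[
  \beta_{\Ind Z}\circ\pi_{Z,[M,A]}=[M,\pi_{Z,A}]\circ\alpha_{Z,A}.
\]
Indeed, under \eqref{eq:right} the two sides are adjoint to
$(\id\otimes_A\ev_A)\circ\pi_{Z,[M,A]\fuse M}$ and
$\pi_{Z,A}\circ(\id_Z\fuse\ev_A)$. These agree because $\ev_A$ is $A$-linear and
$\pi$ is natural. Thus $\alpha_{Z,A}$ is invertible for all $Z$. By Lemma
\ref{lem:alpha}(1), so is $\alpha_{Z,W\fuse A}$ for all $Z$ and $W$.

Finally take $W=A/V$. By Theorem \ref{thm:exact} the map
$W=W\fuse V\to W\fuse A$ is injective, so there is an exact sequence
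\[
  0\longrightarrow V\longrightarrow A\longrightarrow W\fuse A.
\]
By the same theorem, the functors $Z\fuse[M,-]$ and $[M,Z\fuse-]$ are left
exact. The natural transformation $\alpha_{Z,-}$ between them is invertible at
$A$ and at $W\fuse A$, and hence also at $V$. Taking $Z=M$, Lemma
\ref{lem:alpha}(3) shows that $[M,V]\cong M'$ is a left dual of $M$. Since $\cC$
is braided, it is also a right dual.
\end{proof}

\section{Fusion product decompositions}
\label{sec:fusion}

By Theorem \ref{thm:exact} the products in \eqref{eq:fusion} are projective, so
it only remains to find their composition factors. The same theorem makes the
Grothendieck group $K_0(\cC)$ a commutative ring. By \eqref{eq:std} and
\eqref{eq:proj},
\begin{equation}\label{eq:classes}
  [\Delta(L)]=[\tau^{-1}L]+[L],\qquad[P(L)]=[\Delta(L)]+[\Delta(\tau L)].
\end{equation}
As $\tau$ has no finite orbits, the classes of the standard modules are linearly
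independent, and so are those of the indecomposable projective modules. In
particular, a projective module is determined by its class.

By Theorem \ref{thm:local}, the group $R=K_0(\cC_A)$ has the simple local
modules as a basis, and \eqref{eq:Afusion} makes it a commutative ring. We write
\[
  [\mathsf S_{r,s}\otimes\mathbb F_{j,w}]=\chi_{r,s}\,z^jy^w,
\]
where the $\chi_{r,s}=\chi_{u-r,v-s}$ span the Virasoro fusion ring. With the
convention $\chi_{r,0}=\chi_{r,v}=0$, we have
\begin{equation}\label{eq:vir}
  \chi_{1,1}=1,\qquad
  \chi_{1,2}\,\chi_{r,s}=\chi_{r,s-1}+\chi_{r,s+1},\qquad
  \chi_{u-1,1}\,\chi_{r,s}=\chi_{u-r,s}.
\end{equation}
The forgetful functor is exact, and so is $\Ind$ by Theorem \ref{thm:exact}.
They induce additive maps $G\colon R\to K_0(\cC)$ and $F\colon K_0(\cC)\to R$.
By \eqref{eq:restrict},
\begin{equation}\label{eq:G}
  G(\chi_{r,s}\,z^{\ell-1}y^{\mu+\ell t})=[\sigma^\ell E_{\mu;r,s}],
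\end{equation}
and so $G$ is injective.

\begin{lemma}\label{lem:ring}
For all $\xi,\xi'\in R$ we have
$G(\xi)G(\xi')=G\bigl((1+\chi_{1,2}z+z^2)\,\xi\xi'\bigr)$.
\end{lemma}

\begin{proof}
A simple object $S$ of $\cC_A$ is rigid, so $S\otimes_A-$ is exact. The
isomorphism $S\fuse X\cong S\otimes_A\Ind X$ of \eqref{eq:right} therefore gives
$G(\xi)\,m=G(\xi F(m))$ for all $\xi\in R$ and $m\in K_0(\cC)$. Put
$\kappa=F(G(1))$. Then $G(F(G(\xi)))=G(1)G(\xi)=G(\xi)G(1)=G(\xi\kappa)$. Since
$G$ is injective, we obtain, as in \cite{Cver},
\[
  F(G(\xi))=\kappa\xi\qquad\text{and}\qquad G(\xi)G(\xi')=G(\kappa\xi\xi').
\]

It remains to find $\kappa$. For $i\ge1$ let $\xi_i$ be the basis element of $R$
with $G(\xi_i)=[\Delta(\tau^iV)]$. Write $i=j(v-1)+s$ with $j\ge0$ and
$1\le s\le v-1$. By \eqref{eq:tau}, $\tau^iV=\sigma^{jv+s}D^+_{r,s}$, where
$r=1$ for even $j$ and $r=u-1$ for odd $j$. In both cases
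$\lambda_{r,s}+(jv+s)t=r-1+ju\equiv0$. So \eqref{eq:G} and \eqref{eq:vir} give
\[
  \xi_i=(\chi_{u-1,1}z^v)^j\,\chi_{1,s}z^{s-1}.
\]
By \eqref{eq:classes} we have the telescoping sum
$\sum_{i=1}^n(-1)^{i-1}G(\xi_i)=[V]-(-1)^n[\tau^nV]$. Applying $F$ yields
\[
  \kappa\sum_{i=1}^n(-1)^{i-1}\xi_i=1-(-1)^nF([\tau^nV]).
\]
The $A$-module $\Ind\tau^nV$ is a quotient of $\Ind\Delta(\tau^nV)$, whose class
is $\kappa\xi_n$. Hence the lowest power of $z$ in $F([\tau^nV])$ tends to
infinity with $n$. Thus $\kappa\sum_{i\ge1}(-1)^{i-1}\xi_i=1$ as formal Laurent
series in $z$. Summing the geometric series in $j$ turns this into
\[
  \kappa\,\Theta=1+(-z)^v\chi_{u-1,1},\qquad\text{where}\quad
  \Theta=\sum_{s=1}^{v-1}(-z)^{s-1}\chi_{1,s}.
\]
On the other hand, for $1\le s\le v-1$ the coefficient of $(-z)^s$ in
$(1+\chi_{1,2}z+z^2)\Theta$ is
$\chi_{1,s+1}-\chi_{1,2}\chi_{1,s}+\chi_{1,s-1}$, which vanishes by
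\eqref{eq:vir}. Therefore
\[
  (1+\chi_{1,2}z+z^2)\,\Theta=1+(-z)^v\chi_{1,v-1}=1+(-z)^v\chi_{u-1,1}.
\]
The polynomial $\Theta$ has constant term $1$ and can be cancelled, so
$\kappa=1+\chi_{1,2}z+z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
We first show that a projective module $T_{\nu;r,s}$ with the class of
\eqref{eq:four} exists and is given by (3). If the non-zero summands of
\eqref{eq:four} are all simple, then they are projective and there is nothing to
prove. Otherwise Proposition \ref{prop:abelian}(1) shows that $\nu$ is congruent
to one of $\lambda_{r,s\pm1}$ or $-\lambda_{r,s\pm1}\equiv\lambda_{u-r,v-s\mp1}$.
Since $\lambda_{r,v}\equiv\lambda_{u-r,0}$, one of the three cases of
\eqref{eq:cases} then applies to $(r,s)$ or to $(u-r,v-s)$. In each case two
summands of \eqref{eq:four} are $\Delta(L)$ and $\Delta(\tau L)$ for an atypical
module $L$:
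\[
  \begin{array}{l|l|l|l}
    \text{case}&L&\Delta(L)&\Delta(\tau L)\\ \hline
    \nu\equiv\lambda_{r,0},\ s=1&\sigma^{-1}D^+_{u-r,v-1}
      &\sigma^{-1}E_{\nu+t;r,1}&\sigma E_{\nu-t;r,1}\\
    \nu\equiv\lambda_{r,s-1},\ s\ge2&D^+_{r,s-1}
      &E_{\nu;r,s-1}&\sigma E_{\nu-t;r,s}\\
    \nu\equiv\lambda_{r,s+1},\ s\le v-2&\sigma^{-1}D^+_{r,s}
      &\sigma^{-1}E_{\nu+t;r,s}&E_{\nu;r,s+1}
  \end{array}
\]
By \eqref{eq:classes}, their classes add up to $[P(L)]$. Every other non-zero
summand is a spectral flow of some $E_{\lambda_{r,a};r,b}$ with $|a-b|=2$ and
$0<a+b<2v$. Then neither $(a-b)t$ nor $(a+b)t$ lies in $2\ZZ$, so
$\lambda_{r,a}\not\equiv\pm\lambda_{r,b}$ and the summand is typical. The
modules in \eqref{eq:cases} are thus projective and have the class of
\eqref{eq:four}. This proves (3).

By \eqref{eq:G} and \eqref{eq:vir},
\[
  [\sigma^{\ell+\ell'}T_{\nu;r,s}]
  =G\bigl((1+\chi_{1,2}z+z^2)\,\chi_{r,s}\,
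     z^{\ell+\ell'-2}y^{\nu+(\ell+\ell')t}\bigr).
\]
By \eqref{eq:G} and Lemma \ref{lem:ring},
\[
  [\sigma^\ell E_{\mu;r,s}\fuse\sigma^{\ell'}E_{\mu';r',s'}]
  =G\bigl((1+\chi_{1,2}z+z^2)\,\chi_{r,s}\chi_{r',s'}\,
     z^{\ell+\ell'-2}y^{\mu+\mu'+(\ell+\ell')t}\bigr).
\]
Expanding $\chi_{r,s}\chi_{r',s'}$ by \eqref{eq:Afusion} shows that the two
sides of \eqref{eq:fusion} have the same class. Both are projective, so they are
isomorphic.
\end{proof}

\begin{theorem}\label{thm:n2}
The category $\cD$ of weight modules over the $\Nt=2$ minimal model is rigid.
Let $tq\not\equiv\pm\lambda_{r,s}$ and $tq'\not\equiv\pm\lambda_{r',s'}$, and
put $p=t(q+q')$. Then
\[
  \cL_{q;r,s}\fuse\cL_{q';r',s'}\cong
  \bigoplus_{r''=1}^{u-1}\bigoplus_{s''=1}^{v-1}
  N^{(u)\,r''}_{r,r'}N^{(v)\,s''}_{s,s'}\,C_p(T_{p;r'',s''}).
\]
When $T_{p;r'',s''}$ is semisimple,
\[
  C_p(T_{p;r'',s''})\cong\Pi\cL_{q+q'+1;r'',s''}\oplus\cL_{q+q';r'',s''-1}
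  \oplus\cL_{q+q';r'',s''+1}\oplus\Pi\cL_{q+q'-1;r'',s''},
\]
where summands with last label $0$ or $v$ are omitted. The remaining cases are
obtained by applying $C_p$ to \eqref{eq:cases}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:coset}(3) we have
$\cL_{q;r,s}\cong C_{tq}(E_{tq;r,s})$. Rigidity and the first formula therefore
follow from Theorem \ref{thm:main} and Lemma \ref{lem:transfer}. The second
formula is Proposition \ref{prop:coset}(3) applied to \eqref{eq:four}.
\end{proof}

\end{document}
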